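\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\GT{{\mathbb{GT}}}
\newcommand\GG{\mathcal G}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ka{\varkappa}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\wh{\widehat}
\newcommand\const{\operatorname{const}}
\newcommand\Dim{\operatorname{Dim}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The five-vertex Gelfand--Tsetlin graph]
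{The boundary of the five-vertex Gelfand--Tsetlin graph\\ and the Martin boundary of TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing Schur polynomials by Grothendieck polynomials deforms the Gelfand--Tsetlin graph. The boundary of the deformed graph governs the Gibbs measures of the attractive five-vertex model, the nonnegative specializations of the $K$-homology of the infinite Grassmannian, and the Doob transforms of the totally asymmetric simple exclusion process (TASEP) with step initial condition.

We determine this boundary and solve all three classification problems. The answer is of a new kind: one of the real parameters of the Edrei--Voiculescu theorem turns into an arbitrary finite measure on an interval. The proof rests on a uniform approximation theorem that requires no formula for the number of paths. The Edrei--Voiculescu theorem is not used; it comes out as a special case.
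\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Gelfand--Tsetlin graph and its deformations. A brief survey}

The extreme characters of $U(\infty)$, the doubly infinite totally positive probability sequences, and the boundary points of the Gelfand--Tsetlin graph have a common parametrization, found by Edrei \cite{Ed53} and Voiculescu \cite{Vo76}. The link between their works was noticed by Vershik and Kerov \cite{VK82} and by Boyer \cite{Boy83}. Okounkov and Olshanski \cite{OO98} gave a proof by the asymptotic method. Borodin and Olshanski \cite{BO12} derived the result from a Uniform Approximation Theorem, based on an exact formula for the number of trapezoidal Gelfand--Tsetlin schemes; see also \cite{Pe14}, \cite{GP15}.

The boundary has since been found for several deformations, among them the Jack deformation \cite{OO98}, the $q$-deformation \cite{Go12}, and a Macdonald deformation \cite{Cu18}. For the Macdonald deformation of the Young graph it was found by Matveev \cite{Ma19}. In all these cases the weighted number of paths leading to a vertex is given by a product formula, and the boundary points are labeled by sequences of numbers.

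Korotkikh \cite{Ko25} studied a deformation of another nature, which comes from the five-vertex model and the Grothendieck polynomials. On nonnegative signatures its boundary problem is the Martin boundary problem for TASEP with geometric jumps. He constructed a wide family of coherent systems indexed by analytic functions and proved, by limit theorems, that the members of a subfamily are extreme. He left open whether his list is exhaustive.

We give the complete classification, for signatures of arbitrary sign.

\subsection{A combinatorial formulation}

Let $\GT_N$ be the set of signatures $\nu=(\nu_1\ge\dots\ge\nu_N)\in\Z^N$. For $\ka\in\GT_{N-1}$ and $\nu\in\GT_N$ write $\ka\prec\nu$ if $\nu_j\ge\ka_j\ge\nu_{j+1}$ for all $j$. Fix
$$
b\in[0,1),\qquad \theta:=\frac b{1-b}.
$$
The {\it five-vertex Gelfand--Tsetlin graph\/} $\GT(b)$ has levels $\GT_1,\GT_2,\dots$, and each pair $\ka\prec\nu$ is an edge of multiplicity
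$$
(1-b)^{d(\ka,\nu)},\qquad d(\ka,\nu):=\#\{j:\ka_j>\nu_{j+1}\}.
$$
Up to a factor depending only on the ends of a path, these multiplicities give the Boltzmann weights of the five-vertex model in the regime where corners are penalized. For $b=0$ we get the usual Gelfand--Tsetlin graph.

The weight of a path is the product of the multiplicities of its edges. Let $\Dim_N\nu$ be the total weight of the paths from level 1 to $\nu\in\GT_N$, and let $\Dim_{K,N}(\ka,\nu)$ be that of the paths from $\ka\in\GT_K$ to $\nu$. The matrices
$$
\La^N_K(\nu,\ka)=\frac{\Dim_K\ka\,\Dim_{K,N}(\ka,\nu)}{\Dim_N\nu}
$$
are stochastic. A {\it coherent system\/} is a sequence of probability measures $M_N$ on $\GT_N$ such that $M_N\La^N_K=M_K$ for $K<N$. The {\it boundary\/} of $\GT(b)$ is the set of extreme coherent systems.

For partitions and $b>0$, the number
\begin{equation}\label{eq:geom}
P^{(b)}(\ka,\nu)=b^{|\nu|-|\ka|}(1-b)^{1+d(\ka,\nu)},\qquad \ka\prec\nu,
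\end{equation}
is the transition probability of TASEP with geometric jumps. Hence the coherent systems supported by nonnegative signatures are exactly the Doob transforms of this process, started from the step configuration.

\subsection{Main results}

Let $\Om_b$ be the set of collections $\om=(\al^\pm,\be^\pm,\ga^\pm)$ of the following kind.

$\bullet$ $\al^\pm$ and $\be^\pm$ are nonincreasing sequences with $\al^+_i\ge\theta$ and $\al_i^-,\be_i^\pm\ge0$, such that
$$
\sum_{i=1}^\infty\bigl((\al_i^+-\theta)+\al_i^-+\be_i^++\be_i^-\bigr)<\infty,
\qquad \be_1^++\be_1^-\le1.
$$

$\bullet$ $\ga^-$ is a nonnegative number.

$\bullet$ $\ga^+$ is a finite nonnegative {\it measure\/} on $[0,\theta]$.

Throughout the paper we abbreviate
$$
t=z-1,\qquad s=z^{-1}-1.
$$
For $\om\in\Om_b$ set
\begin{multline}\label{eq:Phi}
\Phi(z;\om)=\exp\left(\int_{[0,\theta]}\frac{t}{1-at}\,\ga^+(da)+\ga^-s\right)\\
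\times\prod_{i=1}^\infty\frac{(1+\be_i^+t)(1-\theta t)}{1-\al_i^+t}\cdot\frac{1+\be_i^-s}{1-\al_i^-s}.
\end{multline}
This function is holomorphic near the unit circle $\T$. Let $\varphi^{(l)}_n(\om)$ be the coefficient of $z^n$ in the Laurent expansion of $\Phi(z;\om)(1-bz)^{-l}$ on $\T$, and put
\begin{equation}\label{eq:Lainf}
\La^\infty_N(\om,\nu)=\Dim_N\nu\cdot\det\bigl[\varphi^{(j-1)}_{\nu_j-j+i}(\om)\bigr]_{i,j=1}^N.
\end{equation}

\begin{theorem}\label{thm:main}
For every $b\in[0,1)$, the map $\om\mapsto\{\La^\infty_N(\om,\,\cdot\,)\}_{N\ge1}$ is a bijection of\/ $\Om_b$ onto the boundary of\/ $\GT(b)$.
\end{theorem}

When $b=0$ the interval $[0,\theta]$ is a point, $\ga^+$ is a number, and this is the Edrei--Voiculescu theorem. When $b>0$ the boundary has a functional parameter. For instance, if $\ga^+$ is $c$ times Lebesgue measure and the other parameters are trivial, then $\Phi=(1-\theta t)^{-c}$. Here every real $c\ge0$ is allowed, and $c=1$ gives TASEP itself.

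The second result is algebraic. Let $g_\la$ be the dual stable Grothendieck polynomials of Lam and Pylyavskyy \cite{LP07}; their definition is recalled in Section \ref{sec:appl}. They form a basis of the algebra of symmetric functions and represent Schubert classes in the $K$-homology of the infinite Grassmannian.

\begin{theorem}\label{thm:K}
Let $\rho$ be a homomorphism from the algebra of symmetric functions to $\R$, and let $H(u)=\sum_{n\ge0}\rho(h_n)u^n$. One has $\rho(g_\la)\ge0$ for all $\la$ if and only if
\begin{equation}\label{eq:H}
H(u)=\exp\left(\int_{[0,1]}\frac{u}{1-au}\,\ga(da)\right)\prod_{i=1}^\infty\frac{(1+\be_iu)(1-u)}{1-\al_iu},
\end{equation}
where $\ga$ is a finite nonnegative measure, $\al_i\ge1$, $\be_i\ge0$, and $\sum(\al_i-1+\be_i)<\infty$.
\end{theorem}

The third result concerns the usual continuous time TASEP with step initial condition. We view it as a growing Young diagram $\la(\tau)$, $\tau\ge0$, with $\la(0)=\varnothing$, in which every addable box appears at rate 1. By a {\it Doob transform\/} we mean a random growing diagram with the same bridges: for each $T$, its law on $[0,T]$ given $\la(T)$ coincides with that of TASEP. The extreme Doob transforms form the minimal space-time Martin boundary.

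\begin{theorem}\label{thm:TASEP}
The extreme Doob transforms of TASEP are in bijection with the homomorphisms $\rho$ of Theorem \ref{thm:K}. The transform attached to $\rho$ is the Markov chain that jumps from $\la$ to $\la+\square$ at rate $\rho(g_{\la+\square})/\rho(g_\la)$.
\end{theorem}

\subsection{Comments on the proof}

(a) Two standard tools are missing when $b>0$. There is no product formula for $\Dim_N\nu$, and the structure constants of the Grothendieck polynomials alternate in sign \cite{Bu02}. The second fact prevents the usual proof that extreme points are multiplicative.

(b) We use instead a differential identity with a remainder of definite sign (Proposition \ref{prop:key}). It is satisfied by the generating function of $\La^N_1(\nu,\,\cdot\,)$, which we treat in the spirit of the B-splines of Curry and Schoenberg \cite{CS66}. The identity shows that certain statistics of distinct levels are negatively correlated. Averaging these statistics with weights $1/k$ gives approximate multiplicativity. This use of the harmonic series is modeled on the Mermin--Wagner argument and on the fluctuation bound of Newman and Piza \cite{NP95}.

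(c) We then take a signature apart column by column. Each column contributes a linear-fractional factor, and the measure $\ga^+$ records the limit of many factors close to 1. The last step is the classical removal of poles \cite{ASW52}, \cite{Ed53}, which also plays a role in \cite{Ma19}.

(d) Up to a change of variable, the exponential factors in \eqref{eq:Phi} and \eqref{eq:H} are those of the Bondesson class of infinitely divisible laws \cite{Bon92}. Specializations that are positive on the Grothendieck polynomials themselves, rather than on their duals, were studied by Yeliussizov \cite{Ye20}. We do not treat the repulsive case $b<0$ or the six-vertex model.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the facts about Grothendieck polynomials that we need and shows that every $\om\in\Om_b$ gives a coherent system. Section \ref{sec:UAT} states the Uniform Approximation Theorem and deduces Theorem \ref{thm:main} from it.

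The proof of that theorem occupies Sections \ref{sec:id}--\ref{sec:limit}. Section \ref{sec:id} contains the differential identity, and Section \ref{sec:est} draws two estimates from it. In Section \ref{sec:prod} we obtain an approximate product formula, and in Section \ref{sec:limit} we pass to the limit.

Theorems \ref{thm:K} and \ref{thm:TASEP} are proved in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

We write $f[n]$ for the coefficient of $z^n$ in a Laurent series $f$. The symbol $\const$ denotes positive constants that depend only on $b$ and on the indicated subscripts.

\subsection{Grothendieck polynomials}

Given $\nu\in\GT_N$ and parameters $b_1,\dots,b_{N-1}$, set
$$
e^\nu_j(z)=z^{\nu_j+N-j}\prod_{i<j}(1-b_iz),\qquad
G_\nu(z_1,\dots,z_N)=\frac{\det[e^\nu_j(z_i)]}{\prod_{i<j}(z_i-z_j)};
$$
cf. \cite{IN13}, \cite{MS13}. Unless stated otherwise, all $b_i$ are equal to $b$. The following branching rule is well known.

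\begin{proposition}\label{prop:branch}
For arbitrary $b_i$,
$$
G_\nu(z_1,\dots,z_{N-1},w)=\sum_{\ka\prec\nu}G_\ka(z_1,\dots,z_{N-1})\,w^{|\nu|-|\ka|}\prod_{j:\,\ka_j>\nu_{j+1}}(1-b_jw).
$$
\end{proposition}

\begin{proof}
Write $e_j=e_j^\nu$. Summing a geometric progression gives, for $j<N$,
\begin{multline}\label{eq:col}
\frac{1-b_jw}{z-w}\left(e_j(z)-\frac{e_j(w)}{e_{j+1}(w)}e_{j+1}(z)\right)\\
=\sum_{k=\nu_{j+1}}^{\nu_j}w^{\nu_j-k}(1-b_jw)^{\mathbf 1(k>\nu_{j+1})}\,z^{k+N-1-j}\prod_{i<j}(1-b_iz).
\end{multline}
Perform these column operations in the determinant. The only nonzero entry left in the row of $w$ is $e_N(w)=w^{\nu_N}\prod_{j<N}(1-b_jw)$. Expansion along that row gives the claim.
\end{proof}

In particular, $\Dim_N\nu=G_\nu(1,\dots,1)$ and $G_{(0,\dots,0)}=1$. On the torus $\T^N$ we have $|G_\nu|\le\const_N\Dim_N\nu$.

\subsection{Generating functions}

For a probability measure $M$ on $\GT_K$ define
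$$
\wh M(z_1,\dots,z_K)=\sum_\ka M(\ka)\frac{G_\ka(z_1,\dots,z_K)}{\Dim_K\ka}.
$$
The series converges uniformly on $\T^K$. By Proposition \ref{prop:branch}, the generating function of $M\La^K_{K-1}$ is obtained by setting $z_K=1$.

\begin{lemma}\label{lem:inv}
The ratio $M(\ka)/\Dim_K\ka$ is the coefficient of $\prod_j z_j^{\ka_j+K-j}$ in
$$
\wh M(z_1,\dots,z_K)\prod_{i<j}(z_i-z_j)\prod_j(1-bz_j)^{1-j}.
$$
\end{lemma}

\begin{proof}
With $G_\nu$ in place of $\wh M$, this coefficient is the determinant whose $(j,i)$ entry is $(1-bz)^{i-j}[\ka_j-\nu_i+i-j]$. We must show that it equals $\de_{\ka\nu}$.

The diagonal entries are $\de_{\ka_j\nu_j}$. A nonzero entry with $i>j$ forces $\ka_j\le\nu_i$, and one with $i<j$ forces $\ka_j>\nu_i$. Suppose that a permutation $\pi\ne\mathrm{id}$ contributes, and let $j$ be the least index it moves. Then
$$
\ka_j\le\nu_{\pi(j)}\le\nu_j<\ka_{\pi^{-1}(j)}\le\ka_j,
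$$
which is impossible.
\end{proof}

Call a coherent system {\it multiplicative\/} if $\wh M_K=\Phi(z_1)\cdots\Phi(z_K)$ for all $K$, where $\Phi=\wh M_1$. By the lemma, such a system is determined by $\Phi$. If $\Phi=\Phi(\,\cdot\,;\om)$, it is given by \eqref{eq:Lainf}.

\begin{lemma}\label{lem:Feller}
For each $n$, let $M^{(n)}_K$, $K\le N_n$, be probability measures consistent with the matrices $\La$, where $N_n\to\infty$. Suppose that $M^{(n)}_K\to M_K$ pointwise for every $K$. Then $M_{K+1}\La^{K+1}_K=M_K$, so all $M_K$ have the same mass. If this mass is $1$, the generating functions converge uniformly.
\end{lemma}

\begin{proof}
For $\nu\in\GT_{K+1}$ we have $\Dim_{K+1}\nu\ge(1-b)^{K^2}(\nu_1-\nu_{K+1}+1)$. Hence $\La^{K+1}_K(\nu,\ka)\to0$ when $\ka$ is fixed and $\nu$ leaves every finite set. This allows us to pass to the limit in the consistency relation. If no mass is lost, pointwise convergence implies convergence in total variation, which gives the last claim.
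\end{proof}

\subsection{The coherent systems attached to $\Om_b$}

The next statement is a Pieri rule. Its ingredients can be found in \cite{Ye19}; we include a proof.

\begin{proposition}\label{prop:Pieri}
Let $\phi(z)$ be one of the functions
$$
z^{\pm1},\qquad\frac1{1-c/z},\qquad\frac{1+\be z}{1-cz},
$$
where $0\le c<1$ and $\be\ge-\min(b,c)$. Then $G_\ka\prod_i\phi(z_i)$ is a series in the $G_\nu$ with nonnegative coefficients, absolutely convergent on the torus.
\end{proposition}

\begin{proof}
Multiplication by $\prod\phi(z_i)$ replaces each column $e_j=e^\ka_j$ by $\phi e_j$. The first case is a shift of $\ka$.

In the second case $\phi=z/(z-c)$, and we may assume $c>0$. Apply \eqref{eq:col} with $w=c$ to all columns but the last, and expand the last one in powers of $z^{-1}$. All coefficients that appear are positive, and all indices are signatures.

For the third case, consider first $\phi=1+\be z$. If $\ka_{j-1}=\ka_j$, then
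\begin{equation}\label{eq:three}
e_{j-1}=ze_j+bze_{j-1}.
\end{equation}
So a pair of columns $(e_{j-1},ze_j)$ may be replaced by $(ze_{j-1},ze_j)$ at the cost of a factor $b$. It follows that the multiplication operator $V_\be$ acts independently on the blocks of equal coordinates of $\ka$. In each block it adds 1 to the first $n$ coordinates, with weight
$$
w_0=1,\qquad w_n=\be(b+\be)^{n-1}\quad(n\ge1).
$$
Note that $\sum_{n\le r}w_nb^{r-n}=(b+\be)^r$.

Let $T_c$ send $G_\ka$ to the sum of $G_\nu$ over $\nu\supseteq\ka$, in which each nonempty column of $\nu/\ka$, of height $m$, contributes the factor $cb^{m-1}$. The coefficient of $G_\nu$ in $T_cV_\be G_\ka$ is again a product over the columns of $\nu/\ka$. Suppose a column has height $m$, and exactly $r$ of its boxes (necessarily the top ones) are leftmost in their rows. Summing over $n\le r$ shows that its factor is
$$
cb^{m-1-r}(b+\be)^r\quad\text{if }r<m,\qquad (c+\be)(b+\be)^{m-1}\quad\text{if }r=m.
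$$
The leftmost nonempty column has $r=m$. Therefore $T_cV_{-c}$ is the identity. Both matrices are unitriangular with respect to inclusion, so $V_{-c}T_c$ is the identity too. The series defining $T_cG_\ka$ converges on the torus because $b,c<1$. Thus $T_c$ is multiplication by $\prod(1-cz_i)^{-1}$. Finally, the factors above are nonnegative when $\be\ge-\min(b,c)$.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $\om\in\Om_b$, formula \eqref{eq:Lainf} defines a multiplicative coherent system with $\wh M_1=\Phi(\,\cdot\,;\om)$. Distinct points $\om$ give distinct systems.
\end{proposition}

\begin{proof}
Up to positive constants, Proposition \ref{prop:Pieri} covers the factors $z^{\pm1}$, $(1-\al s)^{-1}$ with $\al\ge0$, and
$$
\frac{1-a't}{1-at},\qquad a\ge0,\quad -1<a'\le\min(a,\theta).
$$
It also covers $1+\be s$ for $0\le\be\le1$, because
\begin{equation}\label{eq:shift}
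z(1+\be s)=1+(1-\be)t.
\end{equation}
Starting from $G_{(0,\dots,0)}=1$, we see that every finite product of these factors gives a multiplicative coherent system.

Every $\Phi(\,\cdot\,;\om)$ is a uniform limit on $\T$ of such products. To see this, approximate $\ga^+$ by finitely supported measures and use
$$
e^{\ga t/(1-at)}=\lim_{n\to\infty}\left(\frac{1-(a-\ga/n)t}{1-at}\right)^n,\qquad e^{\ga s}=\lim_{n\to\infty}(1+\ga s/n)^n.
$$
By Lemma \ref{lem:inv} the measures converge pointwise, and no mass is lost at level 1 since $\Phi(1;\om)=1$. Lemma \ref{lem:Feller} now gives the first claim.

The function $\Phi(\,\cdot\,;\om)$ is meromorphic outside $\{0\}\cup[1/b,\infty]$. Its poles determine $\al^\pm$. Its zeros determine the product of the $\be$-factors up to a power of $z$. The remaining factor has the form $z^k\exp(\ga^-s+\psi(z))$, where $\psi$ is the integral in \eqref{eq:Phi}. Since $\psi$ is holomorphic at 0 and vanishes at 1, this factor determines $k$, $\ga^-$ and $\psi$, and hence $\ga^+$.

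Finally, the zeros give the multiset of those numbers $\be_i^+$ and $1-\be^-_i$ that lie in $(0,1)$. By \eqref{eq:shift} and the condition $\be_1^++\be_1^-\le1$, the power of $z$ then determines $\be^\pm$, just as for $b=0$.
\end{proof}

\section{The Uniform Approximation Theorem}\label{sec:UAT}

\begin{theorem}[Uniform Approximation Theorem]\label{thm:UAT}
Let $N_n\to\infty$ and $\nu(n)\in\GT_{N_n}$. Suppose that the limits
$$
M_K(\ka)=\lim_{n\to\infty}\La^{N_n}_K(\nu(n),\ka)
$$
exist for all $K$ and $\ka$. Then either all of them vanish, or $M_K=\La^\infty_K(\om,\,\cdot\,)$ for some $\om\in\Om_b$ and all $K$.

Consequently, there are maps $\GT_N\to\Om_b$, $\nu\mapsto\om(\nu)$, such that for all $K$ and $\ka$
$$
\lim_{N\to\infty}\sup_{\nu\in\GT_N}\bigl|\La^N_K(\nu,\ka)-\La^\infty_K(\om(\nu),\ka)\bigr|=0.
$$
\end{theorem}

The second statement follows from the first by compactness. Indeed, metrize pointwise convergence of $[0,1]$-valued functions on the vertices, and set $\La^N_K=0$ for $K>N$. The zero function is a limit of the systems with $\Phi=z^k$ as $k\to\infty$. So the distance from $\La^N_\bullet(\nu,\,\cdot\,)$ to the set of systems \eqref{eq:Lainf} tends to zero uniformly in $\nu$. Take for $\om(\nu)$ a point that attains this distance up to $1/N$.

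\begin{proof}[Derivation of Theorem \ref{thm:main} from Theorem \ref{thm:UAT}]
We use two general facts, valid for any sequence of countable sets linked by stochastic matrices. Every extreme coherent system is a pointwise limit of $\La^N_K(\nu(N),\,\cdot\,)$ for some vertices $\nu(N)$; this is reverse martingale convergence, see \cite[Section 6]{OO98}. Every coherent system is a mixture of extreme ones \cite[Theorem 9.2]{Ol03}.

By the first fact and Theorem \ref{thm:UAT}, every extreme system has the form \eqref{eq:Lainf}. In particular, it is multiplicative.

Conversely, {\it every multiplicative coherent system is extreme}. Indeed, let it have the function $\Phi$, and write it as a mixture of extreme systems with functions $\Phi'$. Evaluating the generating functions at $z\in\T$ and at $(z,\bar z)$ gives
$$
\E\,\Phi'(z)=\Phi(z),\qquad\E\,|\Phi'(z)|^2=|\Phi(z)|^2.
$$
Hence $\Phi'=\Phi$ almost surely. Proposition \ref{prop:exist} completes the proof.
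\end{proof}

\section{A differential identity}\label{sec:id}

By a {\it chain\/} we mean a sequence $f=(f_1,\dots,f_n)$ of the form
$$
f_j=z^{k_j}(1-bz)^{l_j},\qquad k_1>\dots>k_n,\qquad 0\le l_1\le\dots\le l_n,
$$
with integer exponents. Set
$$
A_f(z_1,\dots,z_n)=\frac{\det[f_j(z_i)]}{\prod_{i<j}(z_i-z_j)},\qquad [f]=A_f(1,\dots,1).
$$

\begin{lemma}\label{lem:pos}
If $L\ge l_n$, then $A_f\prod_i(1-bz_i)^{-L}$ is a nonzero series in rational Schur functions with nonnegative coefficients. In particular, $[f]>0$.
\end{lemma}

\begin{proof}
The coefficients are the determinants
$$
\det\bigl[(f_j(1-bz)^{-L})[x_i]\bigr],\qquad x_1>\dots>x_n.
$$
An entry counts the up-right lattice paths from $(k_j,l_j)$ to $(x_i,L)$, where right steps have weight $b$ and are allowed at heights below $L$. Disjoint paths preserve the order of the starting points. So the determinant is nonnegative by the Lindstr\"om--Gessel--Viennot lemma; it is a flagged skew Schur function \cite{Wa85}. For $x_i=k_i$ it equals 1.
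\end{proof}

Let $W$ be the span of the chain. Up to a nonzero constant, $[f]$ is its Wronskian at $z=1$. So for $r\le n$ the elements of $W$ divisible by $t^{n-r}$ form a subspace of dimension $r$. Put
$$
F(z_1,\dots,z_K)=\frac{A_f(z_1,\dots,z_K,1,\dots,1)}{[f]},\qquad K\le n.
$$
Expansion along the first row gives
\begin{equation}\label{eq:spline}
t^{n-1}F(z)=\sum_{j=1}^n(-1)^{j-1}\frac{[f_1,\dots,f_{j-1},f_{j+1},\dots,f_n]}{[f]}\,f_j(z).
\end{equation}

Call a chain {\it admissible\/} if $l_1=0$ and $l_{j+1}-l_j\in\{0,1\}$ for all $j$. Then $A_f=G_\nu$, where $\nu_j=k_j-n+j$ and $b_j=b(l_{j+1}-l_j)$. We call $\nu$ the signature of the chain. By Proposition \ref{prop:branch}, $F(z)=\E z^X$ for a random integer $X$ with support $\{\nu_n,\dots,\nu_1\}$. Let $\mu$ and $\si^2$ be the mean and variance of $X$.

Call a chain {\it regular\/} if $n\ge2$ and $(l_1,\dots,l_n)$ equals $(0,1,\dots,n-1)$ or $(0,0,1,\dots,n-2)$. The chains $e^\nu$ are of the first kind. Chains of the second kind will be needed in Section \ref{sec:prod}. Define
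$$
C(z)=\partial_wF(z,w)\big|_{w=1}-\mu F(z).
$$

\begin{proposition}\label{prop:key}
For a regular chain there is a Laurent polynomial $D$ with nonnegative coefficients, supported in $\{\nu_n,\dots,\nu_1-1\}$, such that
\begin{equation}\label{eq:key}
C=-\frac{zF'-\mu F}{n-1}-tD.
\end{equation}
The elements of $W$ divisible by $t^{n-2}$ are the linear combinations of $t^{n-1}F$ and $t^{n-2}(F-tC)$. Moreover,
\begin{equation}\label{eq:two}
(z-w)F(z,w)=(z-1)F(z)E(w)-(w-1)F(w)E(z),
\end{equation}
where
$$
E=zF+\frac{tzF'}{n-1}+t^2D.
$$
\end{proposition}

\begin{proof}
{\it Step\/} 1. We apply the operator $z\,d/dz$ to \eqref{eq:spline} and compute modulo $W$. We have
$$
zf_j'=k_jf_j-bl_j\hat f_j,\qquad\hat f_j:=z^{k_j+1}(1-bz)^{l_j-1}.
$$
Only indices with $l_j>0$ matter. For them $j\ge2$ and $l_{j-1}=l_j-1$, by regularity.

If $k_{j-1}=k_j+1$, then $\hat f_j=f_{j-1}\in W$. Otherwise, inserting $\hat f_j$ between $f_{j-1}$ and $f_j$ gives an admissible chain of length $n+1$. Its function $\hat F_j(z)$ has nonnegative coefficients, supported in $\{\nu_n,\dots,\nu_1-1\}$. Formula \eqref{eq:spline} for that chain shows that $(-1)^{j-1}\hat f_j$ is congruent modulo $W$ to a positive multiple of $t^n\hat F_j$.

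The sign $(-1)^{j-1}$ is the same as in \eqref{eq:spline}. Hence
$$
z(t^{n-1}F)'+(n-1)t^nD\in W,
$$
where $D$ is a nonnegative combination of the $\hat F_j$. This says that $t^{n-2}E\in W$.

{\it Step\/} 2. Since $E(1)=F(1)=1$, the functions $t^{n-1}F$ and $t^{n-2}E$ span the plane of elements of $W$ divisible by $t^{n-2}$. For each $w$, this plane contains $t^{n-2}(z-w)F(z,w)$. So both sides of \eqref{eq:two} lie in the exterior square of the span of $tF$ and $E$, which is a line. They agree at $w=1$, and \eqref{eq:two} follows.

Differentiating \eqref{eq:two} in $w$ at $w=1$ gives
$$
F-tC=E-(E'(1)-\mu)\,tF,\qquad E'(1)=1+\mu+\frac\mu{n-1}.
$$
This proves both \eqref{eq:key} and the description of the plane.
\end{proof}

We record a consequence of \eqref{eq:key}:
\begin{equation}\label{eq:delta}
C(1)=0,\qquad \de:=-C'(1)=\frac{\si^2}{n-1}+D(1)\ge0.
\end{equation}

We also need the differential Fay identity.

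\begin{lemma}\label{lem:Fay}
Let $B(z,w)$ be obtained from $A_f$ by fixing all variables but two. Fix $z_0$ and write $B_0(z)=B(z,z_0)$ and $B_1(z)=\partial_wB(z,w)|_{w=z_0}$. Then
\begin{multline*}
(z-w)\bigl(B(z,w)B(z_0,z_0)-B_0(z)B_0(w)\bigr)\\
=(z-z_0)(w-z_0)\bigl(B_1(z)B_0(w)-B_0(z)B_1(w)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By continuity we may assume that the fixed variables are generic. Then $Q(z,w)=(z-w)B(z,w)$ has the form $p(z)q(w)-q(z)p(w)$, so
$$
Q(z,w)Q(v,z_0)=Q(z,v)Q(w,z_0)-Q(z,z_0)Q(w,v).
$$
Differentiate in $v$ at $v=z_0$.
\end{proof}

\section{Two estimates}\label{sec:est}

\begin{proposition}\label{prop:cov}
For a regular chain, $D(1)\le\theta(1+\theta)/2$. Moreover, for $1\le K<n$ and $z_1,\dots,z_K\in\T$,
\begin{equation}\label{eq:cov}
\Bigl|\partial_wF(z_1,\dots,z_K,w)\big|_{w=1}-\mu F(z_1,\dots,z_K)\Bigr|\le\const_K\frac{1+\si}{\sqrt{\log n}}.
\end{equation}
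\end{proposition}

\begin{proof}
Choose a path $\la^{(1)}\prec\dots\prec\la^{(n)}=\nu$ at random, with probability proportional to its weight in Proposition \ref{prop:branch} when all variables equal 1. Put $y_k=|\la^{(k)}|-|\la^{(k-1)}|$, where $|\la^{(0)}|=0$. Let $d_k\le k-1$ be the number of $j$ with $l_{j+1}>l_j$ and $\la_j^{(k-1)}>\la_{j+1}^{(k)}$. Since $(1-bz)/(1-b)=1-\theta t$, we have
$$
F(z_1,\dots,z_n)=\E\prod_{k=1}^nR_k(z_k),\qquad R_k(z):=z^{y_k}(1-\theta t)^{d_k}.
$$
Let $S_k=y_k-\theta d_k$. At $z=1$,
$$
z\partial_zR_k=S_k,\qquad(z\partial_z)^2R_k=S_k^2-\theta(1+\theta)d_k.
$$
The function $F$ is symmetric. Together with \eqref{eq:delta} this gives
$$
\E S_k=\mu,\qquad\Var S_k=\si^2+\theta(1+\theta)\E d_k,\qquad\Cov(S_k,S_l)=-\de\quad(k\ne l).
$$
Therefore
$$
0\le\Var(S_1+\dots+S_n)\le n(n-1)\bigl(\tfrac12\theta(1+\theta)-D(1)\bigr),
$$
which is the first claim.

By symmetry again, the expression inside the modulus in \eqref{eq:cov} equals
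$$
\E\bigl[R_1(z_1)\cdots R_K(z_K)(S_k-\mu)\bigr]
$$
for every $k>K$. So we may replace $S_k$ by the average
$$
S=\frac1h\sum_{k=K+1}^n\frac{S_k}k,\qquad h:=\sum_{k=K+1}^n\frac1k.
$$
The covariances are nonpositive, whence
$$
\Var S\le\frac1{h^2}\sum_{k=K+1}^n\frac{\si^2+\theta(1+\theta)k}{k^2}\le\frac{\si^2+\theta(1+\theta)}h.
$$
Since $|R_k|\le(1+2\theta)^k$ on $\T$, the Cauchy--Schwarz inequality gives \eqref{eq:cov}.
\end{proof}

The second estimate rules out a partial loss of mass.

\begin{proposition}\label{prop:tight}
Let $N\ge2$, $\nu\in\GT_N$, and let $X$ have the law $\La^N_1(\nu,\,\cdot\,)$. If\/ $\PP(X=x)\ge\eta>0$, then $\E(X-x)^2\le\const\,\eta^{-2}$.
\end{proposition}

\begin{proof}
Shifting $\nu$, we may assume $x=0$. Let $\Gamma$ be an independent geometric variable with generating function $(1-\theta t)^{-1}$, and put $Y=X+\Gamma$. For the chain $e^\nu$ set
$$
p=\frac F{1-\theta t},\qquad q=\frac E{1-\theta t},\qquad r=\frac D{1-\theta t}.
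$$
Thus $p[m]=\PP(Y=m)$, $p[0]\ge(1-b)\eta$, and $r[m]\ge0$. The formula for $E$ gives
$$
U(m):=\sum_{i>m}q[i]=\PP(Y\ge m)+\frac{\E[X;\,Y=m]}{N-1}+r[m-1]-r[m].
$$
In particular, $|U(0)|\le1+\theta+D(1)\le\const$.

By Proposition \ref{prop:branch} and Lemma \ref{lem:pos}, $F(z,w)(1-bz)^{-1}(1-bw)^{-1}$ has nonnegative Schur coefficients. By \eqref{eq:two}, this means that the antisymmetric array
$$
(tp)[i]\,q[j]-(tp)[j]\,q[i]
$$
is nonnegative for $i>j$. Sum it over $i>m$, $j>0$ when $m\ge0$, and over $i\le0$, $j\le m$ when $m\le0$. Since $\sum_{i>m}(tp)[i]=p[m]$ and $q(1)=1$, we obtain
\begin{align*}
p[0]\,U(m)&\le p[m]\,U(0), & m&\ge0,\\
p[0]\,(1-U(m))&\le p[m]\,(1-U(0)), & m&\le0.
\end{align*}
Multiply by $|m|$ and sum over $m$. Writing $Y_\pm=\max(\pm Y,0)$, we have
\begin{align*}
\sum_{m\ge0}mU(m)&=\tfrac12\E Y_+(Y_++1)+\frac{\E XY_+}{N-1}+\sum_{m\ge0}r[m],\\
\sum_{m\le0}|m|(1-U(m))&=\tfrac12\E Y_-(Y_--1)-\frac{\E XY_-}{N-1}+\sum_{m<0}r[m].
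\end{align*}
Here $XY_+=Y_+^2-\Gamma Y_+\ge-\Gamma^2/4$ and $XY_-\le0$. Hence
$$
p[0]\,\E Y^2\le\const\,(1+\E|Y|).
$$
The Cauchy--Schwarz inequality gives $\E Y^2\le\const\,\eta^{-2}$, and the claim follows.
\end{proof}

\section{An approximate product formula}\label{sec:prod}

Fix $N\ge2$. For $\nu\in\GT_N$ let $W_\nu$, $F_\nu$, $\mu_\nu$, $\si_\nu$ refer to the chain $e^\nu$. Thus $F_\nu(z)$ is the generating function of $\La^N_1(\nu,\,\cdot\,)$. Adding 1 to all coordinates of $\nu$ increases $\mu_\nu$ by 1.

\begin{lemma}\label{lem:mono}
The mean $\mu_\nu$ is increasing in every coordinate of $\nu$.
\end{lemma}

\begin{proof}
Let the signature $\nu'$ be obtained by adding 1 to $\nu_j$. Insert $ze^\nu_j$ into $e^\nu$ in position $j$. We get a chain of length $N+1$, with function $F$, whose span contains $W_\nu$ and $W_{\nu'}$. The element $t^{N-1}(F_{\nu'}-F_\nu)$ of this span is divisible by $t^N$, so it equals $\epsi t^NF$, where $\epsi=\mu_{\nu'}-\mu_\nu$. Comparing the coefficients of $ze_j^\nu$ by means of \eqref{eq:spline} shows that $\epsi>0$.
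\end{proof}

For a nonconstant signature $\nu$, define $\nu^\downarrow$ and $\nu^\uparrow$ by
$$
\nu^\downarrow_j=\min(\nu_j,\nu_1-1),\qquad\nu^\uparrow_j=\max(\nu_j,\nu_N+1).
$$
In words, we erase the rightmost column or fill the leftmost one.

\begin{proposition}\label{prop:step}
Let either $\ka=\nu^\downarrow$ and $u=t$, or $\ka=\nu^\uparrow$ and $u=s$. Put $\epsi=|\mu_\nu-\mu_\ka|$. There is a number $a\ge0$ such that
\begin{equation}\label{eq:var}
\si_\nu^2-\si_\ka^2=\epsi(1-\epsi+2a)
\end{equation}
and, on $\T$,
\begin{equation}\label{eq:step}
\left|F_\nu-\frac{1-(a-\epsi)u}{1-au}\,F_\ka\right|\le\const\,\frac{\epsi\,(1+a+\si_\ka)}{\sqrt{\log N}}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step\/} 1. We find a regular chain $f$ of length $n=N+1$ whose span $W$ contains $W_\ka$ and $W_\nu$. Write $e_j=e_j^\ka$.

If $\ka=\nu^\downarrow$, take $f=(ze_1,e_1,\dots,e_N)$. For the indices $j$ with $\nu_j=\nu_1$ we have $e_j^\nu=ze_j$, and these functions lie in $W$ by \eqref{eq:three} and induction on $j$.

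If $\ka=\nu^\uparrow$, take $f=(e_1,\dots,e_N,(1-bz)e_N/z)$. For the indices $j$ with $\nu_j=\nu_N$ we have $e^\nu_j=f_j/z=f_{j+1}+bf_j\in W$.

Let $F,C,D,\mu,\si,\de$ refer to $f$. Both $t^{N-1}F_\ka$ and $t^{N-1}F_\nu$ lie in $W$ and are divisible by $t^{n-2}$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:cc}
F_\ka=(1-ct)F-tC,\qquad F_\nu=(1-c't)F-tC
\end{equation}
for some real $c,c'$. Differentiating once and twice at $z=1$ and using \eqref{eq:delta}, we get
\begin{equation}\label{eq:moments}
\mu_\ka=\mu-c,\qquad\si_\ka^2=\si^2-c(1+c)+2\de,
\end{equation}
and likewise for $\nu$ and $c'$.

{\it Step\/} 2. We locate $c$. Let $\ka=\nu^\downarrow$. The highest exponent in both $F$ and $F_\ka$ is $m=\ka_1$. The coefficient of $z^{m+1}$ in \eqref{eq:cc} gives $cF[m]=-C[m]$. By \eqref{eq:key},
$$
c=\frac{m-\mu}N+\frac{D[m-1]}{F[m]}\ge0.
$$
Set $a=c$. By Lemma \ref{lem:mono} and \eqref{eq:moments}, $c'=a-\epsi$.

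Let $\ka=\nu^\uparrow$. The lowest exponent in $F$ is $m=\ka_N-1$, while $F_\ka[m]=0$. The coefficient of $z^m$ in \eqref{eq:cc} gives $(1+c)F[m]=-C[m]$. By \eqref{eq:key},
$$
-1-c=\frac{\mu-m}N+\frac{D[m]}{F[m]}\ge0.
$$
Set $a=-1-c$. Then $1-ct=z(1-as)$ and $1-c't=z(1-(a-\epsi)s)$.

{\it Step\/} 3. In both cases $c(1+c)=a(1+a)$ and $c'(1+c')=(a-\epsi)(1+a-\epsi)$. So \eqref{eq:moments} gives \eqref{eq:var}. Since $\de\ge0$, it also gives $\si^2\le\si_\ka^2+a(1+a)$.

By \eqref{eq:cc}, the difference in \eqref{eq:step} equals
$$
\frac{\epsi u}{1-au}\,tC.
$$
On $\T$ we have $\Re u\le0$, so $|1-au|\ge1$. It remains to bound $C$ by \eqref{eq:cov} with $K=1$.
\end{proof}

\begin{theorem}\label{thm:prod}
For every $\nu\in\GT_N$ there exist an integer $k$ and two finite families $I^+,I^-$ of intervals $[a-\epsi,a]$, with $a\ge0$ and $0<\epsi\le\frac12$, such that
\begin{equation}\label{eq:sum}
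\sum_{I^+\sqcup I^-}\epsi\,(\tfrac12+2a)\le\si_\nu^2,\qquad|k-\mu_\nu|\le2\si_\nu^2,
\end{equation}
and, on $\T$,
$$
\left|F_\nu(z)-z^k\prod_{I^+}\frac{1-(a-\epsi)t}{1-at}\prod_{I^-}\frac{1-(a-\epsi)s}{1-as}\right|\le\const\,\frac{(1+\si_\nu)^3}{\sqrt{\log N}}.
$$
\end{theorem}

\begin{proof}
If $\nu$ is not constant, then $\nu^\uparrow_j\le\nu^\downarrow_j+1$ for all $j$. By Lemma \ref{lem:mono},
$$
(\mu_{\nu^\uparrow}-\mu_\nu)+(\mu_\nu-\mu_{\nu^\downarrow})\le1.
$$
So one of the two operations has $\epsi\le\frac12$. Perform it, and put the interval $[a-\epsi,a]$ in $I^+$ if the operation was $\downarrow$ and in $I^-$ otherwise. Repeat. After $\nu_1-\nu_N$ steps we reach a constant signature $(k,\dots,k)$, whose generating function is $z^k$.

Summing \eqref{eq:var} gives \eqref{eq:sum} and shows that all intermediate variances are at most $\si_\nu^2$. For $z\in\T$ and $u\in\{t,s\}$, the quantity $|1-xu|^2=1+2x(1+x)|\Re u|$ is nondecreasing in $x\ge-\frac12$. Hence all the linear-fractional factors have modulus at most 1, and the errors \eqref{eq:step} simply add up. Their sum is bounded by means of \eqref{eq:sum}.
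\end{proof}

\section{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of the Uniform Approximation Theorem]
Suppose that the limits $M_K(\ka)$ do not all vanish. By Lemma \ref{lem:Feller}, $M_1\ne0$. Proposition \ref{prop:tight} then shows that $\mu_{\nu(n)}$ and $\si_{\nu(n)}$ are bounded. Hence $M_1$ is a probability measure, $\{M_K\}$ is a coherent system, and the generating functions converge uniformly. Put $\Phi=\wh M_1$.

{\it Step\/} 1: {\it an exponential representation.} We have
$$
\frac{1-(a-\epsi)u}{1-au}=\exp\int_{a-\epsi}^a\frac{u\,dx}{1-xu}.
$$
Let $\xi_n^\pm$ be the sum of the Lebesgue measures on the intervals of the family $I^\pm$ attached to $\nu(n)$. These measures live on $[-\frac12,\infty)$. By \eqref{eq:sum}, their masses and first moments are bounded, and so are the integers $k$. Passing to a subsequence in Theorem \ref{thm:prod}, we obtain finite measures $\xi^\pm$ and an integer $k$ such that, on $\T\setminus\{-1\}$,
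\begin{equation}\label{eq:exp}
\Phi(z)=z^k\exp\left(\int\frac{t\,\xi^+(dx)}{1-xt}+\int\frac{s\,\xi^-(dx)}{1-xs}\right).
\end{equation}

Every interval has a nonnegative right end. So on $[-\frac12,0)$ the density of $\xi_n^\pm$ is nondecreasing and integer-valued, and at a point $x$ it is at most $2\si_{\nu(n)}^2/|x|$. These properties pass to the limit. Thus the restriction of $\xi^\pm$ to $[-\frac12,0)$ is the sum of the Lebesgue measures on intervals $[-\be_i^\pm,0)$, where $\be^\pm_i\le\frac12$ and $\sum\be_i^\pm<\infty$. These restrictions contribute $\prod(1+\be_i^+t)(1+\be_i^-s)$ to \eqref{eq:exp}.

{\it Step\/} 2: {\it multiplicativity.} Let $\mathbf z\in\T^{K-1}$. Apply Lemma \ref{lem:Fay} to $B(z,w)=F_{\nu(n)}(\mathbf z,z,w)$ with $z_0=1$. By \eqref{eq:cov}, $B_1-\mu_{\nu(n)}B_0\to0$ on $\T$, so the right-hand side tends to zero. Therefore
$$
\wh M_{K+1}(\mathbf z,z,w)\,\wh M_{K-1}(\mathbf z)=\wh M_K(\mathbf z,z)\,\wh M_K(\mathbf z,w),
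$$
where $\wh M_0=1$. By \eqref{eq:exp}, $\Phi$ has no zeros on $\T\setminus\{-1\}$. Induction on $K$ and continuity show that the system is multiplicative.

{\it Step\/} 3: {\it removing one pole.} Let $\mathcal P_r$ be the class of nonzero Laurent series $\psi$ with summable coefficients such that
$$
\det\bigl[\psi[\ka_j-j+i]\bigr]_{i,j=1}^K\ge0\qquad\text{for all $K\le r$ and $\ka\in\GT_K$}.
$$
These determinants are the Schur coefficients of $\psi(z_1)\cdots\psi(z_K)$. By Step 2 and Lemma \ref{lem:pos},
\begin{equation}\label{eq:PF}
\Phi\,(1-\theta t)^{-l}\in\mathcal P_{l+1},\qquad l=0,1,2,\dots.
\end{equation}

If $\psi\in\mathcal P_r$ with $r\ge2$, its coefficients form a log-concave sequence without internal zeros. So $\psi$ converges in a maximal annulus $R^-<|z|<R^+$ containing $\T$.

Suppose $R^+<\infty$. Then $\psi[m+1]/\psi[m]\to1/R^+$ as $m\to+\infty$. Divide the determinant by $\psi[\ka_1]$ and let $\ka_1\to+\infty$. The entries with $j=1$ become $(R^+)^{1-i}$. Eliminating all of them but the first leaves the determinant of order $K-1$ for $(1-z/R^+)\psi$. Hence $(1-z/R^+)\psi\in\mathcal P_{r-1}$. If $R^->0$, letting $\ka_K\to-\infty$ shows in the same way that $(1-R^-/z)\psi\in\mathcal P_{r-1}$.

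Now let $R^\pm$ be the radii of $\Phi$ itself; they satisfy $R^-<1<R^+$ by \eqref{eq:PF} with $l=1$. Division by $1-\theta t$ does not change $R^-$, nor does it change $R^+$ if $R^+<1/b$. So property \eqref{eq:PF} is preserved by each of the operations
\begin{align}
\Phi&\mapsto\Phi\cdot\frac{1-\al t}{1-\theta t}, & \al&=\frac1{R^+-1}, &&\text{if $R^+<1/b$},\label{eq:right}\\
\Phi&\mapsto\Phi\cdot\frac{1-\al s}{1-\theta t}, & \al&=\frac{R^-}{1-R^-}, &&\text{if $R^->0$}.\label{eq:left}
\end{align}

{\it Step\/} 4: {\it removing all poles.} Iterate \eqref{eq:right} as long as possible. We get functions $\Phi_0=\Phi,\Phi_1,\dots$ with nonnegative coefficients and numbers $\al^+_1\ge\al_2^+\ge\dots$ greater than $\theta$. If the process stops, let the remaining $\al_i^+$ equal $\theta$.

For a series with nonnegative coefficients, $(z\partial_z)^2\log\Phi_i\ge0$ at the positive points of its annulus of convergence. At $z=1$, the $i$th step lowers this quantity by $\al_i^+(1+\al_i^+)-\theta(1+\theta)$. Hence $\al_i^+\to\theta$.

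The function $\Phi_i$ has the representation \eqref{eq:exp}, with $\xi^+$ replaced by the finite signed measure $\xi^+_{(i)}$ obtained by subtracting the Lebesgue measures on $(\theta,\al_j^+]$, $j\le i$. This representation continues analytically to the upper half of the annulus. The function $\Phi_i$ is holomorphic and positive at the real points $z>1$ with $1/t>\al_{i+1}^+$, and the integral against $\xi^-$ is holomorphic and real there. Since $t/(1-xt)=1/(t^{-1}-x)$, the Stieltjes inversion formula shows that $\xi^+_{(i)}$ has constant density on $(\al^+_{i+1},\infty)$. Being finite, it vanishes there. Letting $i\to\infty$, we see that on $(\theta,\infty)$ the measure $\xi^+$ is the sum of the Lebesgue measures on the intervals $(\theta,\al_i^+]$.

Next, start again from $\Phi$ and iterate \eqref{eq:left}. We get nonincreasing inner radii $R_i$ and numbers $\al_i^-=R_i/(1-R_i)$, set equal to 0 after the process stops. At a point $z\in(R_i,1]$, the $i$th step changes $(z\partial_z)^2\log\Phi$ by at most
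$$
\theta(1+\theta)-\frac{R_i/z}{(1-R_i/z)^2}.
$$
Suppose that $R_i\to R>0$. Fix $z>R$ so close to $R$ that this bound is at most $-1$ for all large $i$. Then $(z\partial_z)^2\log\Phi_i$ eventually becomes negative, a contradiction. So $\al_i^-\to0$. The same inversion argument, now in the variable $1/s$, shows that on $(0,\infty)$ the measure $\xi^-$ is the sum of the Lebesgue measures on the intervals $(0,\al_i^-]$.

{\it Step\/} 5. Let $\ga^+$ be the restriction of $\xi^+$ to $[0,\theta]$, and let $\ga^-=\xi^-(\{0\})$. The required series converge because $\xi^\pm$ are finite, and \eqref{eq:exp} becomes $\Phi=z^k\Phi(\,\cdot\,;\om)$ with $\om\in\Om_b$.

By \eqref{eq:shift}, a factor $z$ can be absorbed by deleting $\be_1^-$ and adjoining $1-\be_1^-$ to $\be^+$. This preserves the condition $\be_1^++\be_1^-\le1$. A factor $z^{-1}$ is absorbed in the symmetric way. Thus $\Phi$ has the form \eqref{eq:Phi}, and Step 2 completes the proof.
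\end{proof}

\section{Positive specializations and TASEP}\label{sec:appl}

For a partition $\la$, let $\GG_\la(u_1,\dots,u_N)$ be the polynomial $G_\la$ taken at $b=1$, and let it be zero if $\la$ has more than $N$ rows. Then
$$
\GG_\la(bz_1,\dots,bz_N)=b^{|\la|}G_\la(z_1,\dots,z_N).
$$
Proposition \ref{prop:branch} and Lemma \ref{lem:Fay} are polynomial identities, so they hold for $b=1$. So does the Schur positivity in Lemma \ref{lem:pos}, as a statement about formal series.

The polynomials $\GG_\la$ are stable under $u_N=0$, and the lowest term of $\GG_\la$ is the Schur function $s_\la$. The symmetric functions $g_\la$ are the dual basis. Equivalently, for every homomorphism $\rho$,
\begin{equation}\label{eq:Cauchy}
\sum_\la\rho(g_\la)\,\GG_\la(u_1,u_2,\dots)=\prod_iH(u_i).
\end{equation}
In particular, $g_{(n)}=h_n$.

\begin{proof}[Proof of Theorem \ref{thm:K}]
Suppose that all $\rho(g_\la)\ge0$. By \eqref{eq:Cauchy} in two variables and Lemma \ref{lem:pos}, the coefficients of $H(u)/(1-u)$ are log-concave. So $H$ has a positive radius of convergence. Choose $b\in(0,1)$ below this radius and put
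$$
\Phi(z)=\frac{H(bz)}{H(b)},\qquad M_K(\ka)=\frac{b^{|\ka|}\rho(g_\ka)\Dim_K\ka}{H(b)^K}\quad(\ka_K\ge0).
$$
Take \eqref{eq:Cauchy} in $K$ variables $u_i=bz_i$. After division by $\prod(1-bz_i)^{K-1}$, all its terms have nonnegative Taylor coefficients. So it converges at $z_i=1$, and hence on the torus. Thus $\{M_K\}$ is a multiplicative coherent system.

As shown in Section \ref{sec:UAT}, it is extreme, so $\Phi=\Phi(\,\cdot\,;\om)$. Since $\Phi$ is holomorphic in the unit disc and $\Phi(0)\ne0$, the parameters $\al^-,\be^-,\ga^-$ vanish and $\be_1^+<1$. The substitution $u=bz$ turns \eqref{eq:Phi} into \eqref{eq:H}; the map $a\mapsto a/(b(1+a))$ takes $[0,\theta]$ onto $[0,1]$.

Conversely, let $H$ have the form \eqref{eq:H}. For small $b>0$, the function $H(bz)/H(b)$ has the form \eqref{eq:Phi}. Proposition \ref{prop:exist} then gives $\rho(g_\la)\ge0$.
\end{proof}

Let $\mathcal A$ and $P_T$ be the generator and the transition matrix of continuous time TASEP. A diagram $\ka$ has $d(\ka):=d(\ka,\ka)$ removable boxes and $d(\ka)+1$ addable ones, and $d(\ka)\le\sqrt{2|\ka|}$. In the notation \eqref{eq:geom}, the branching rule reads
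\begin{equation}\label{eq:br}
\GG_\la(\mathbf u,v)=\sum_\ka\GG_\ka(\mathbf u)\frac{P^{(v)}(\ka,\la)}{1-v},\qquad\frac{P^{(v)}}{1-v}=1+v(\mathcal A+1)+O(v^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:TASEP}]
{\it Step\/} 1. Let $\rho$ be as in Theorem \ref{thm:K}. Add a variable $v$ in \eqref{eq:Cauchy} and take the coefficient of $v$. By \eqref{eq:br},
$$
\sum_\square\rho(g_{\ka+\square})=\bigl(d(\ka)+\rho(h_1)\bigr)\rho(g_\ka).
$$
So the chain described in the theorem has total jump rate $d(\ka)+\rho(h_1)$, and it does not explode. The identity also shows that $\rho(g_\ka)=0$ implies $\rho(g_{\ka+\square})=0$. Hence the law of the chain on $[0,\tau]$ has density
\begin{equation}\label{eq:dens}
e^{(1-\rho(h_1))\tau}\rho(g_{\la(\tau)})
\end{equation}
with respect to TASEP. Thus it is a Doob transform, and its law at any positive time determines $\rho$.

{\it Step\/} 2. Fix a diagram $\nu$. By \eqref{eq:br}, as $n\to\infty$,
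$$
\GG_\nu(\mathbf u,\underbrace{T/n,\dots,T/n}_n)\to Z(\mathbf u;T):=e^T\sum_{\ka\subseteq\nu}\GG_\ka(\mathbf u)P_T(\ka,\nu),
$$
and $\partial_vZ(\mathbf u,v;T)|_{v=0}=\partial_TZ(\mathbf u;T)$. Lemma \ref{lem:Fay} passes to the limit and holds for $Z$.

Put $Z(T)=e^TP_T(\varnothing,\nu)$. By \eqref{eq:delta}, $\partial_{u_1}\partial_{u_2}\log\GG_\nu\le0$ when all variables equal $T/n$. In the limit we get $(\log Z)''\le0$.

Let $\PP_T$ be the law of the bridge from $\varnothing$ to $\nu$ in time $T$, with jump times $\tau_i$. For a bounded function $w$ on $[0,T]$ and small $\epsi$, a change of time gives
$$
\E_T\Bigl[\prod_i(1+\epsi w(\tau_i))\,e^{-\epsi\int w(\tau)d(\la(\tau))\,d\tau}\Bigr]=\frac{Z(T+\epsi\int w)}{Z(T)}.
$$
Set $S=\sum_iw(\tau_i)-\int w(\tau)d(\la(\tau))\,d\tau$ and $m=(\log Z)'(T)$. Differentiating twice in $\epsi$ and using the concavity of $\log Z$, we get
\begin{equation}\label{eq:S}
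\E_TS=m\int w,\qquad\Var S\le\E_T\sum_iw(\tau_i)^2.
\end{equation}
The first identity says that the intensity of jumps at time $\tau$ is
\begin{equation}\label{eq:int}
\frac{d}{d\tau}\E_T|\la(\tau)|=m+\E_Td(\la(\tau))\le m+\sqrt{2\,\E_T|\la(\tau)|}.
\end{equation}

{\it Step\/} 3. Consider an extreme Doob transform. By reverse martingale convergence, it is the limit of bridges $\PP_T$ to some diagrams $\nu=\nu(T)$, as $T\to\infty$ along the integers. Fix $\tau_0>0$. The limit process gives positive probability to the event $\la(\tau_0)=\varnothing$, because every bridge of duration greater than $\tau_0$ does. By concavity,
$$
\PP_T(\la(\tau_0)=\varnothing)=\frac{Z(T-\tau_0)}{Z(T)}\le e^{-m\tau_0}.
$$
So $m$ is bounded above, and by \eqref{eq:int} the intensity of jumps is $O(1+\tau)$ uniformly in $T$.

Take $w(\tau)=1/(\tau\log(T/\tau_0))$ on $[\tau_0,T]$, and $w=0$ elsewhere. By \eqref{eq:S}, $\Var S=O(1/\log T)$. The same change of time gives, for the derivative at fixed $\nu$,
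$$
\partial_T\PP_T(\la(\tau_0)=\ka)=\Cov(\mathbf 1_{\la(\tau_0)=\ka},S)\to0.
$$
Therefore the numbers
$$
h_T(\ka):=\frac{P_{T-\tau_0}(\ka,\nu)}{P_{T-\tau_0}(\varnothing,\nu)}=\frac{\PP_T(\la(\tau_0)=\ka)}{\PP_T(\la(\tau_0)=\varnothing)}\cdot\frac{P_{\tau_0}(\varnothing,\varnothing)}{P_{\tau_0}(\varnothing,\ka)}
$$
converge to limits $h(\ka)\ge0$, and $\partial_Th_T(\ka)\to0$.

Apply Lemma \ref{lem:Fay} with $z_0=0$ to
$$
\frac{Z(\mathbf u;T-\tau_0)}{Z(T-\tau_0)}=\sum_\ka h_T(\ka)\GG_\ka(\mathbf u).
$$
Here $B_1$ is the sum of $\partial_TB_0$ and a scalar multiple of $B_0$. So the right-hand side of the lemma tends to zero coefficientwise. As in Step 2 of Section \ref{sec:limit}, we conclude that $\sum h(\ka)\GG_\ka=\prod H(u_i)$ for a formal series $H$ with $H(0)=1$.

By \eqref{eq:Cauchy}, $h(\ka)=\rho(g_\ka)$ for a homomorphism $\rho$ as in Theorem \ref{thm:K}. On $[0,\tau_0]$ our process thus coincides with the chain of Step 1. By the last remark of that step, $\rho$ does not depend on $\tau_0$.

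{\it Step\/} 4. It remains to show that each chain of Step 1 is extreme. Write it as a mixture of extreme transforms, with a random homomorphism $\rho'$. Compare the densities \eqref{eq:dens} and let $\tau\to0$. Monotone convergence gives $\rho(g_\ka)=\E\rho'(g_\ka)$ for all $\ka$. Since the $g_\ka$ form a basis, $\rho(f)=\E\rho'(f)$ for every symmetric function $f$. Applying this to $f$ and $f^2$ shows that $\rho'=\rho$ almost surely.
\end{proof}

\end{document}
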